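\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Line-width and well-orders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A line-decomposition of a graph is like a path-decomposition, except that its bags may be indexed by any linearly ordered set. Nguyen, Scott and Seymour proved that a graph with a line-decomposition of width at most $k$ has one of width at most $2k$ whose index set is well-ordered.

We give a proof that takes about a page. It shows a little more: if the two sides of every cut of the index set share at most $k$ vertices, then we can rearrange the bags into a well-order at the cost of adding at most $k$ vertices to each, however large the bags may be.
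\end{abstract}

\section{Introduction}

Graphs in this paper may be infinite, and we assume the axiom of choice. By a {\em line} we mean a nonempty linearly ordered set. Let us call a family of sets $(W_t:t\in L)$, indexed by a line $L$, {\em linear} if
$$W_r\cap W_t\subseteq W_s \quad\text{whenever } r\le s\le t.$$
This condition is the {\em betweenness axiom}; the sets $W_t$ are {\em bags}, and their elements are {\em vertices}. A {\em line-decomposition} of a graph $G$ is a linear family of subsets of $V(G)$ such that each vertex of $G$ lies in some bag, and the two ends of each edge lie in a common bag. It has {\em width} at most $k$ if no bag has more than $k+1$ vertices, and it is a {\em wo-decomposition} if $L$ is well-ordered. The {\em line-width} and {\em wo-width} of $G$ are the least widths of a line-decomposition and of a wo-decomposition of $G$, respectively.

For finite graphs, both parameters equal path-width. For infinite graphs, line-width is the natural one, because of a theorem of Chudnovsky, Nguyen, Scott and Seymour~\cite{subtrees} (which we shall not need): the graphs of line-width at most $k$ are exactly those whose finite subgraphs all have path-width at most $k$. On the other hand, a well-order allows us to argue by induction along the decomposition. What does it cost to insist on one? Nguyen, Scott and Seymour~\cite{nss} found the exact answer:

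\begin{thm}\label{mainthm}
Let $k\ge 0$ be an integer. Every graph with line-width at most $k$ has wo-width at most $2k$.
\end{thm}

They also showed that $2k$ cannot be reduced. As far as we know, theirs is the only previous proof of \ref{mainthm}. It first makes the bags into the maximal cliques of a supergraph. It then shows that the distinct ``splits'' (defined below) of minimum size are ordered like a set of integers, finds the extreme positions at which each of them occurs, and treats the pieces between these positions by a double induction, with prescribed sets of vertices at both ends.

Our aim is to give a much shorter proof. We keep three ideas from~\cite{nss}: treat the connected pieces separately; place a smallest split in every bag, and handle its two sides in turn; and apply induction after deleting vertices common to all the bags of an interval. The difference is that we never need to know how the smallest splits are arranged. We show only that from any position it is possible to advance by {\em some} nonempty interval, and transfinite recursion does the rest. This leaves a single induction on $k$, with no conditions at the ends of the line. The argument is self-contained, and gives a statement (\ref{expand} below) in which the size of the bags plays no part.

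\section{Splitting a line-decomposition}

Our terminology mostly follows~\cite{nss}. An {\em interval} of a line $L$ is a nonempty subset that contains every element lying between two of its members. An {\em initial interval} is a downward-closed subset different from $\emptyset$ and $L$. An initial interval $I$ {\em divides} a set $M\subseteq L$ if $M\cap I$ and $M\setminus I$ are both nonempty. Given a linear family $(W_t:t\in L)$ and a set $A\subseteq L$, we write
$$W(A)=\bigcup_{t\in A}W_t \qquad\text{and}\qquad \partial A=W(A)\cap W(L\setminus A).$$
The {\em splits} of the family are the sets $\partial I$, where $I$ is an initial interval. Reversing the order of $L$ does not change the splits.

We need two easy observations, both essentially in~\cite[Section 2]{nss}.

\begin{thm}\label{local}
Let $(W_t:t\in L)$ be linear, and let $M$ be an interval of $L$. If an initial interval $I$ divides $M$, and $F\subseteq \partial I$ is finite, then $F\subseteq W_r\cap W_s$ for some $r\in M\cap I$ and $s\in M\setminus I$. Consequently, the splits of $(W_t:t\in M)$ are precisely the sets $\partial I$, where $I$ is an initial interval of $L$ that divides $M$.
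\end{thm}
\Proof
Start with any $r\in M\cap I$ and $s\in M\setminus I$. Each $v\in F$ lies in $W_{r'}\cap W_{s'}$ for some $r'\in I$ and $s'\notin I$; replace $r,s$ by $\max(r,r')$ and $\min(s,s')$. After doing this for each $v\in F$ in turn, we still have $r\in M\cap I$ and $s\in M\setminus I$, and $F\subseteq W_r\cap W_s$ by betweenness. Taking $|F|=1$ shows that $W(M\cap I)\cap W(M\setminus I)=\partial I$. The second assertion follows, because the initial intervals of $M$ are just the sets $M\cap I$ where $I$ divides $M$. This proves \ref{local}.~\bbox

\begin{thm}\label{distinct}
If $G$ has line-width at most $k$, where $k\ge 0$, then $G$ has a line-decomposition of width at most $k$ in which every split has size at most $k$.
\end{thm}
\Proof
Take a line-decomposition of width at most $k$, and retain just one index for each distinct bag. If some split now had $k+1$ or more vertices, then by \ref{local} there would be $k+1$ vertices common to two bags with different indices, and these bags would be equal. This proves \ref{distinct}.~\bbox

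\section{Well-ordering the bags}

Before the main proof, let us check that the bound is sharp. The example is that of~\cite{nss}, but we verify it differently, by adapting the standard argument that the path-width of a finite graph is at least its minimum degree.

\begin{thm}\label{sharp}
Let $k\ge1$, and let $G$ be the graph on $\mathbb Z$ in which $i,j$ are adjacent when $0<|i-j|\le k$. Then $G$ has line-width at most $k$ and wo-width at least $2k$.
\end{thm}
\Proof
The bags $\{i,\ldots,i+k\}\;(i\in\mathbb Z)$ give the first bound. Now let $(W_t:t\in L)$ be a wo-decomposition of $G$, and for each vertex $v$ let $D_v$ be the downward closure of $\{t\in L:v\in W_t\}$. The downward-closed subsets of $L$ are well-ordered by inclusion, so we may choose $v$ with $D_v\subseteq D_u$ for all $u$. For each of the $2k$ neighbours $u$ of $v$, choose $t_u$ with $u,v\in W_{t_u}$, and let $t$ be the largest of these indices. For each such $u$ we have $t_u\le t$ and $t\in D_v\subseteq D_u$, and so $u\in W_t$ by betweenness. Since $v\in W_t$ as well, $|W_t|\ge 2k+1$. This proves \ref{sharp}.~\bbox

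A {\em $k$-expansion} of a family $(W_t:t\in L)$ consists of a well-order of the set $L$, and a family $(X_t:t\in L)$ that is linear with respect to this well-order, such that
$$W_t\subseteq X_t\subseteq W(L)\qquad\text{and}\qquad |X_t\setminus W_t|\le k$$
for all $t\in L$. We call the sets $X_t$ the {\em new bags}. The original order of $L$ is irrelevant to this definition.

A $k$-expansion of a line-decomposition of $G$ of width at most $k$ is a wo-decomposition of $G$ of width at most $2k$. Thus, by \ref{distinct}, the next result implies \ref{mainthm}.

\begin{thm}\label{expand}
Let $k\ge 0$ be an integer, and let $(W_t:t\in L)$ be a linear family whose splits all have size at most $k$. Then it has a $k$-expansion. Moreover, if $Z$ is any split of minimum size, there is a $k$-expansion in which every new bag includes $Z$.
\end{thm}
\Proof
We use induction on $k$. A family with only one index is its own $k$-expansion and has no splits. So we may assume that $|L|\ge 2$; let $Z=\partial I_0$ be a split of minimum size, where $I_0$ is an initial interval.

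Suppose first that $Z\ne\emptyset$. Let us call an interval $B$ of $L$ a {\em block} if $(W_t:t\in B)$ has a $(k-|Z|)$-expansion in which every new bag includes $\partial B$. In particular, every one-element interval is a block.

\bigskip
\noindent(1) {\em For every initial interval $I$, some downward-closed subset of $L\setminus I$ is a block.}
\bigskip

\noindent Let $S=\partial I$; thus $1\le |Z|\le |S|\le k$. Let $M$ be the set of all $t\in L\setminus I$ with $S\subseteq W_t$. Then $M$ is nonempty by \ref{local}, and is downward-closed in $L\setminus I$ by betweenness. If $|M|=1$ then $M$ is the required block, so we assume that $|M|\ge 2$.

Among the initial intervals of $L$ that divide $M$, choose $J$ with $|\partial J|$ minimum, and let $B=J\setminus I$. Thus $B$ is a nonempty subset of $M$, downward-closed in $L\setminus I$. Since $S\subseteq W_t$ for all $t\in M$, it follows from \ref{local} that the splits of the linear family $(W_t\setminus S:t\in M)$ have size at most $k-|S|$, and that $\partial J\setminus S$ is a smallest one. By the inductive hypothesis, this family has a $(k-|S|)$-expansion $(X_t:t\in M)$ in which every new bag includes $\partial J\setminus S$. Restrict its well-order to $B$, and define
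$$Y_t=(X_t\cup S)\cap W(B)\qquad (t\in B).$$
This family is linear, and each $Y_t$ consists of $W_t$ and at most $k-|S|\le k-|Z|$ further vertices. Also, each $Y_t$ includes $\partial B$, because $\partial B\subseteq (S\cup\partial J)\cap W(B)$. Hence $B$ is a block. This proves~(1).

\bigskip

Starting from $I_0$, define downward-closed sets $I_\alpha$ by transfinite recursion: while $I_\alpha\ne L$, obtain $I_{\alpha+1}$ by adding the block that (1) provides for $I_\alpha$, and at limit ordinals take unions. The sets increase strictly, so they eventually reach $L$. This partitions $L\setminus I_0$ into blocks that are well-ordered from left to right. By the same argument with $L$ reversed, $I_0$ can be partitioned into blocks that are well-ordered from right to left.

List the first collection of blocks and then the second, each in the order just given. Concatenate their $(k-|Z|)$-expansions, and add $Z$ to every new bag. The resulting order of $L$ is a well-order, and each bag has gained at most $k$ vertices. We must check betweenness for each vertex $v$, and this is trivial if $v\in Z$. If $v\notin Z$, then $v$ originally appears on only one side of $I_0$, and so the blocks $B$ with $v\in W(B)$ are consecutive in our list; and $v$ is in no new bag of any other block. If there is just one such block, betweenness for $v$ is inherited from its expansion. If there are more, then $v\in\partial B$ for each such block $B$, so $v$ lies in all their new bags, and again betweenness holds. This completes the inductive step for all families with no empty split.

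Finally, suppose that $Z=\emptyset$. Say that $s,t\in L$ are equivalent if no initial interval $I$ with $\partial I=\emptyset$ contains exactly one of them. The equivalence classes are intervals, and bags from different classes are disjoint. For each class $C$, the splits of $(W_t:t\in C)$ are nonempty and have size at most $k$, by \ref{local}; so this family has a $k$-expansion, by what we have just shown. Concatenating these expansions, in any well-order of the classes, gives a $k$-expansion of $(W_t:t\in L)$. This proves \ref{expand}, and hence \ref{mainthm}.~\bbox

\end{document}
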